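\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diver}{div}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A maximum principle approach to Green's function estimates]{A maximum principle approach to Green's function and H\"older estimates for linearized Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the critical Lorentz space estimates of Gu and Le for the Green's function of the linearized Monge--Amp\`ere operator and its gradient. The proof rests on one application of the Aleksandrov--Bakelman--Pucci estimate. It treats the interior and global cases together and uses no Harnack inequality and no regularity theory for the Monge--Amp\`ere equation. In dimensions at least three, the weak-type constants depend only on the dimension and a lower bound for the Hessian determinant. As applications, we recover the Harnack inequality and the global H\"older estimate of Gu and Le without the boundary localization theorem.
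\end{abstract}
\maketitle

\section{Introduction}

This paper gives simpler proofs of the estimates of Gu and Le \cite{GL} for the equation
\begin{equation}\label{eq}
Lv:=D_i(U^{ij}D_jv)=U^{ij}D_{ij}v=\diver\F+\mu
\end{equation}
and for the Green's function of $L$. Here $u\in C^3(\Omega)$ is a convex function on a convex domain $\Omega\subset\R^n$, $n\geq2$, and $U=(\det D^2u)(D^2u)^{-1}$. The two expressions for $L$ agree because $D_iU^{ij}=0$. The usual hypothesis on $u$ is
\begin{equation}\label{MA}
0<\lambda\leq\det D^2u\leq\Lambda\quad\text{in }\Omega,
\end{equation}
which gives no control of the individual eigenvalues of $U$.

\medskip
Under \eqref{MA}, the Harnack inequality for $Lv=0$ is due to Caffarelli and Guti\'errez \cite{CG}. Interior H\"older estimates for \eqref{eq} were proved by Wang \cite{Wang} when $\mu=0$ and $(D^2u)^{1/2}\F\in L^q$, $q>n$, and by Cui--Wang--Zhou \cite{CWZ} when $\F=0$ and $\mu$ has controlled growth on sections. The Green's function $g$ of $L$ was studied by Tian--Wang \cite{TW}, Maldonado \cite{Mal} and Le \cite{Le16,Le17,Le24}. Gu and Le \cite{GL} showed that $(D^2u)^{-1/2}Dg$ is bounded in $L^{n/(n-1),\infty}$, with a logarithmic loss when $n=2$. From this they derived a Harnack inequality and a global H\"older estimate for \eqref{eq}.

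\medskip
The proofs in \cite{GL} start by placing the superlevel sets of $g$ inside sections of $u$. This requires the pointwise bounds of \cite[Lemma 14.10 and Theorem 14.21]{Le24}. Such bounds depend on the Caffarelli--Guti\'errez theory and, in the global case, on the boundary Harnack inequality \cite{Le17} and Savin's localization theorem \cite{Savin}. The same inclusions are used in the recent work of Cui--Gu--Le--Wang--Zhou \cite{CGLWZ} on bounded vector fields. Without this theory, the Aleksandrov--Bakelman--Pucci (ABP) estimate and duality give $g\in L^{n/(n-1)}$; see, for instance, Rakshit--Wu \cite{RW}. That falls short of the critical exponent $n/(n-2)$.

\medskip
We show that the ABP estimate does reach the critical exponent. Suppose that $Lv\geq-\det D^2u$ in an open set $W$, that $v\leq0$ on $\p W$, and that $v$ has a maximum $a>0$ at $z$. Subtract from $v$ the height of $u$ above its tangent plane at $z$. The difference can be positive only in a section of height $a$, whose volume is at most $Ca^{n/2}$. The ABP estimate on the positivity set gives
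\[
a\leq Ca^{1/2}\Big(\int_W\det D^2u\,dx\Big)^{1/n},
\]
so the exponent $1/n$ improves to $2/n$. The decay of $g$ then follows from the symmetry of $L$. A similar subtraction handles the term $\mu$, so we never need to locate the superlevel sets of $g$.

\medskip
We now fix the setting. Except in the interior Harnack inequality, we assume that
\begin{equation}\label{H}
\Omega\text{ is bounded and convex},\quad u\in C^3(\Omega)\cap C^{1,1}(\overline\Omega)\text{ is convex},\quad\det D^2u\geq\lambda>0.
\end{equation}
As in \cite{GL}, the condition $u\in C^{1,1}(\overline\Omega)$ is qualitative. It makes $L$ uniformly elliptic, so that the classical existence theory applies, but no constant depends on $\|D^2u\|_{L^\infty}$.

\begin{defn}[Sections and Monge--Amp\`ere measure]
For $s>0$ and $z\in\Omega$ (or $z\in\overline\Omega$ under \eqref{H}), put
\[
d_z(x):=u(x)-u(z)-Du(z)\cdot(x-z),\qquad S(z,s):=\{x\in\Omega:d_z(x)<s\}.
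\]
The \emph{section} $S(z,s)$ is open and convex, and it may reach $\p\Omega$. We write $dm:=\det D^2u\,dx$. Note that
\begin{equation}\label{Ld}
d_z\geq0,\qquad d_z(z)=0,\qquad Ld_z=n\det D^2u.
\end{equation}
\end{defn}

\begin{defn}[Green's function]
A nonempty open set $V\subset\Omega$ is \emph{proper} if it has an exterior cone at each boundary point; open convex sets are proper. For $y\in V$, the \emph{Green's function} $g_V(\cdot,y)\geq0$ is the weak solution of $-Lg=\delta_y$ in $V$, $g=0$ on $\p V$.
\end{defn}

{\bf Notation.} We write $|E|$ for Lebesgue measure and $\nu(E)=\int_E\nu\,dx$ for a function $\nu\geq0$. The Lorentz quasi-norms are
\[
\|f\|_{L^{p,\infty}}=\sup_{t>0}t\,|\{|f|>t\}|^{1/p},\qquad\|f\|_{L^{p,1}}=p\int_0^\infty|\{|f|>t\}|^{1/p}\,dt.
\]
The value of a constant $C$ can differ between occurrences.

\medskip
The results are stated in Section \ref{sec:res}. Sections \ref{sec:pre} and \ref{sec:green} contain the whole proof of the Green's function estimates. Section \ref{sec:max} gives uniform bounds for \eqref{eq}. They are applied to the Harnack inequality in Section \ref{sec:har} and to the global H\"older estimate in Section \ref{sec:hol}.

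\section{Statement of the results}\label{sec:res}

\subsection{Estimates for the Green's function}
The main theorem is the following.

\begin{thm}\label{thm:green}
Assume \eqref{H}. Let $V\subset\Omega$ be proper, let $y\in V$, and set
\[
\xi(x):=|(D^2u(x))^{-1/2}D_xg_V(x,y)|.
\]
\begin{enumerate}
\item[(i)] There is $C=C(n,\lambda)$ such that for all $t>0$,
\begin{equation}\label{weak}
|\{x\in V:\xi(x)>t\}|\leq
\begin{cases}
Ct^{-2}\log\big(1+m(V)t^2\big)&\text{if }n=2,\\
Ct^{-\frac n{n-1}}&\text{if }n\geq3.
\end{cases}
\end{equation}
In particular, $\|\xi\|_{L^{\frac n{n-1},\infty}(V)}\leq C(n,\lambda)$ when $n\geq3$.
\item[(ii)] Assume also \eqref{MA} and $V\subset S(x_0,h)$, where $x_0\in\overline\Omega$. If $n=2$, then
\begin{equation}\label{weak2}
|\{x\in V:\xi(x)>t\}|\leq C(\lambda,\Lambda)\,t^{-2}\big(h+\log\max\{t,1\}\big)\quad\text{for all }t>0.
\end{equation}
If $n\geq2$ and $1<p<\frac n{n-1}$, then
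\begin{equation}\label{Lp}
\int_V\xi^p\,dx\leq C(n,\lambda,\Lambda,p)\,h^{\frac n2-\frac{n-1}2p}.
\end{equation}
\end{enumerate}
\end{thm}

This contains the global estimate \cite[Theorem 2.2]{GL}, without its interior ball and quadratic separation hypotheses. It also contains the interior estimate \cite[Theorem 2.1]{GL}. Indeed, if $u\in C^3(\Omega)$ satisfies \eqref{MA} and $S(x_0,2h)\Subset\Omega$, then \eqref{H} holds on the domain $S(x_0,h)$, and we take $V$ to be this domain.

\subsection{Applications to equations in divergence form}
The growth condition on $\mu$ is
\begin{equation}\label{growth}
|\mu|(S(z,s))\leq M_0s^{\frac{n-2}2+\e},
\end{equation}
where $M_0\geq0$ and $\e>0$. The next result is \cite[Theorem 2.3]{GL}.

\begin{thm}\label{thm:har}
Let $u\in C^3(\Omega)$ be convex and satisfy \eqref{MA}. Write $S_t=S(x_0,t)$ and assume $S_{2h}\Subset\Omega$. Let $\F\in W^{1,n}_\loc(\Omega;\R^n)$ and $\mu\in L^n_\loc(\Omega)$, and let $v\in W^{2,n}_\loc(S_h)\cap C(\overline{S_h})$ be a nonnegative solution of \eqref{eq} in $S_h$. Then
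\[
\sup_{S_{h/2}}v\leq C(n,\lambda,\Lambda)\Big(\inf_{S_{h/2}}v+N\Big)
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $n\geq3$, $\mu=0$, and $N=\|(D^2u)^{1/2}\F\|_{L^{n,1}(S_h)}$.
\item[(ii)] $q>n$, \eqref{growth} holds whenever $S(z,s)\Subset S_{2h}$, and
\[
N=C(n,\lambda,\Lambda,q)\|(D^2u)^{1/2}\F\|_{L^q(S_h)}h^{\frac{q-n}{2q}}+C(n,\lambda,\Lambda,\e)M_0h^\e.
\]
\end{enumerate}
\end{thm}

The last result is \cite[Theorem 2.4]{GL}, with $C^2$ in place of $C^3$ boundary data.

\begin{thm}\label{thm:hol}
Assume \eqref{MA} and \eqref{H}, with $\p\Omega\in C^2$ and $u|_{\p\Omega}\in C^2$. Assume that each point of $\p\Omega$ lies on the boundary of a ball of radius $R$ containing $\Omega$. Let $q>n$, $\alpha\in(0,1)$, $\phi\in C^\alpha(\p\Omega)$ and $\F\in W^{1,n}(\Omega;\R^n)$. Let $\mu\in L^n(\Omega)$ satisfy \eqref{growth} for all $z\in\Omega$ and $s>0$. If $v\in W^{2,n}_\loc(\Omega)\cap C(\overline\Omega)$ solves \eqref{eq} in $\Omega$ and $v=\phi$ on $\p\Omega$, then
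\begin{equation}\label{holder}
\|v\|_{C^\beta(\overline\Omega)}\leq C\big(\|\phi\|_{C^\alpha(\p\Omega)}+\|(D^2u)^{1/2}\F\|_{L^q(\Omega)}+M_0\big).
\end{equation}
The exponent $\beta\in(0,1)$ depends only on $n,\lambda,\Lambda,q,\e,\alpha$. The constant $C$ depends in addition on $R$, $\|u\|_{C^2(\p\Omega)}$ and the $C^2$ regularity of $\p\Omega$.
\end{thm}

\subsection{Comments}

\begin{rem}
We record what the proofs use and what they leave aside.
\begin{enumerate}
\item Theorem \ref{thm:green} uses John's lemma, the ABP estimate and the qualitative linear theory in Remark \ref{rem:lin}.
\item Theorems \ref{thm:har} and \ref{thm:hol} also use, as \cite{GL} does, the two classical interior facts recalled in Theorem \ref{thm:CG}. They need no pointwise bound for $g_V$, no boundary Harnack inequality, no boundary localization and no global $C^{1,\alpha}$ estimate for $u$.
\item We do not remove the logarithm in dimension two. We also do not revisit the application to Abreu type equations in \cite[Section 8]{GL}, where Theorem \ref{thm:hol} can be used as it stands.
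\end{enumerate}
\end{rem}

\begin{rem}
Several ingredients have precedents.
\begin{enumerate}
\item Adding a multiple of the potential before an ABP argument is familiar from measure estimates in proofs of Harnack inequalities \cite{CG,Le18}. For uniformly elliptic operators, maximum principles governed by the measure of the domain appear in Berestycki--Nirenberg--Varadhan \cite{BNV} and Cabr\'e \cite{Cabre}. A nonlinear relative is the improved Alexandrov estimate of Jin--Tu--Xiong; see \cite{JTX}.
\item The link between inequalities of Faber--Krahn type and the decay of Green's functions is classical; see Carron \cite{Carron}. The passage from $g$ to its gradient is the truncation argument of \cite[Proposition 3.10]{GL}; compare \cite{B6,GW}.
\item The treatment of $\F$ in Section \ref{sec:max} and the splitting in Section \ref{sec:har} follow \cite{GL}. The simplification comes from Proposition \ref{prop:key}, its use in Lemmas \ref{lem:level} and \ref{lem:meas}, and the boundary argument in Section \ref{sec:hol}.
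\end{enumerate}
\end{rem}

\section{Preliminaries and a key maximum principle}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:max}, we assume \eqref{H}.

\begin{rem}[Linear theory]\label{rem:lin}
The following facts are standard for uniformly elliptic operators; see \cite[Chapter 8 and Theorem 9.30]{GT}, \cite{LSW} and \cite[Chapter 14]{Le24}. Let $V\subset\Omega$ be proper. For $f\in L^n(V)$, the problem $-L\psi=f$ in $V$, $\psi=0$ on $\p V$, has a unique solution $G_Vf\in W^{2,n}_\loc(V)\cap W^{1,2}_0(V)\cap C(\overline V)$, and
\begin{equation}\label{rep}
G_Vf(y)=\int_Vg_V(x,y)f(x)\,dx,\qquad\int_Vf_1\,G_Vf_2\,dx=\int_Vf_2\,G_Vf_1\,dx.
\end{equation}
The second identity holds because both sides equal $\int_VU\,DG_Vf_1\cdot DG_Vf_2\,dx$. The function $g=g_V(\cdot,y)$ belongs to $W^{1,p}_0(V)$ for $p<\frac n{n-1}$. For $k>0$, testing its equation with $\min\{g,k\}$ gives
\begin{equation}\label{energy}
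\int_{\{g\leq k\}}U\,Dg\cdot Dg\,dx=k.
\end{equation}
\end{rem}

John's lemma says that every bounded open convex set can be mapped, by a volume-preserving affine map, to a set lying between concentric balls $B_r$ and $B_{nr}$.

The ABP estimate \cite[Theorem 9.1]{GT} concerns a bounded open set $W$ and a positive definite matrix $(a^{ij}(x))$. If $v\in W^{2,n}_\loc(W)\cap C(\overline W)$ satisfies $a^{ij}D_{ij}v\geq-f$ in $W$ and $v\leq0$ on $\p W$, then
\[
\sup_Wv\leq C(n)\diam(W)\,\big\|f/(\det a^{ij})^{1/n}\big\|_{L^n(W)}.
\]
We need two well-known consequences.

\begin{lem}\label{lem:abp}
Let $S=S(z,s)$ be any section. Then
\begin{equation}\label{vol}
|S|\leq C(n,\lambda)s^{n/2}.
\end{equation}
If $W\subset S$ is open and $v\in W^{2,n}_\loc(W)\cap C(\overline W)$ satisfies $Lv\geq-f$ in $W$ and $v\leq0$ on $\p W$, then
\begin{equation}\label{abp}
\sup_Wv\leq C(n,\lambda)s^{1/2}\Big(\int_W|f|^n(\det D^2u)^{1-n}\,dx\Big)^{1/n}.
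\end{equation}
\end{lem}

\begin{proof}
Both claims are invariant under volume-preserving affine maps, so we may assume $B_r\subset S\subset B_{nr}$. Since $d_z$ is convex and $0\leq d_z<s$ in $B_r$, we have $|Dd_z|\leq2s/r$ in $B_{r/2}$. The map $Dd_z$ is injective with Jacobian at least $\lambda$, so $\lambda|B_{r/2}|\leq|B_{2s/r}|$. Hence $r^2\leq4\lambda^{-1/n}s$, which gives \eqref{vol}. Since $\diam W\leq2nr$ and $\det U=(\det D^2u)^{n-1}$, the ABP estimate gives \eqref{abp}.
\end{proof}

The next proposition is the key step. The shape of $W$ plays no role in it.

\begin{prop}\label{prop:key}
There is $A=A(n,\lambda)$ with the following property. Let $W\subset\Omega$ be open and $\kappa>0$. If $v\in W^{2,n}_\loc(W)\cap C(\overline W)$ satisfies $Lv\geq-\kappa\det D^2u$ in $W$ and $v\leq0$ on $\p W$, then
\[
v\leq A\kappa\,m(W)^{2/n}\quad\text{in }W.
\]
\end{prop}

\begin{proof}
We may assume that $\kappa=1$ and that $v$ attains a maximum $a>0$ at some $z\in W$. The open set $W':=\{x\in W:v(x)>d_z(x)\}$ contains $z$. It lies in $S(z,a)$ because $v\leq a$. By \eqref{Ld},
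\[
L(v-d_z)\geq-(n+1)\det D^2u\quad\text{in }W',\qquad v-d_z\leq0\quad\text{on }\p W'.
\]
Thus \eqref{abp} gives $a=(v-d_z)(z)\leq Ca^{1/2}m(W)^{1/n}$, that is, $a\leq C^2m(W)^{2/n}$.
\end{proof}

\section{Lorentz space estimates}\label{sec:green}

In this section, we prove Theorem \ref{thm:green}. We begin with the distribution function of $g:=g_V(\cdot,y)$.

\begin{lem}\label{lem:level}
For all $k>0$,
\[
m(\{g>k\})\leq
\begin{cases}
3\,m(V)\,2^{-k/(2A)}&\text{if }n=2,\\
C(n,\lambda)\,k^{-\frac n{n-2}}&\text{if }n\geq3.
\end{cases}
\]
\end{lem}

\begin{proof}
For measurable $E\subset V$ and $r>0$, set
\[
w_E:=G_V(\chi_E\det D^2u),\qquad\Phi(r):=\sup\big\{\|w_E\|_{L^\infty(V)}:m(E)\leq r\big\}.
\]
Then $w_E\geq0$, and Proposition \ref{prop:key} gives $\Phi\leq A\,m(V)^{2/n}$.

Let $m(E)\leq r$ and $W:=\{w_E>\Phi(2r)/2\}$. We claim that $m(W)<2r$. Otherwise, there is $E'\subset W$ with $m(E')=2r$, and the symmetry in \eqref{rep} gives the contradiction
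\[
r\Phi(2r)<\int_{E'}w_E\,dm=\int_Ew_{E'}\,dm\leq r\Phi(2r).
\]
Applying Proposition \ref{prop:key} to $w_E-\Phi(2r)/2$ in $W$, we get $w_E\leq\Phi(2r)/2+A(2r)^{2/n}$ in $V$. Therefore
\begin{equation}\label{rec}
\frac{\Phi(r)}r\leq\frac{\Phi(2r)}{2r}+2A\,r^{\frac2n-1}\quad\text{for all }r>0.
\end{equation}

Now take $E=\{g>k\}$ and $r=m(E)$, which we may assume positive. By \eqref{rep}, $kr\leq w_E(y)\leq\Phi(r)$. We add the inequalities \eqref{rec} at $r,2r,4r,\dots$. If $n\geq3$, the series converges and $\Phi$ is bounded, so $k\leq Cr^{\frac2n-1}$. If $n=2$, we stop at the first $j\geq0$ with $2^jr\geq m(V)$ and obtain
\[
k\leq A+2Aj\leq3A+2A\log_2\frac{m(V)}r.
\]
Solving for $r$ proves the lemma in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
{\bf Step 1:} Proof of (i). Since $\xi^2\,dm=U\,Dg\cdot Dg\,dx$, identity \eqref{energy} and Chebyshev's inequality give, for all $k>0$,
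\[
\lambda\,|\{\xi>t\}|\leq m(\{\xi>t\})\leq\frac k{t^2}+m(\{g>k\}).
\]
We bound the last term by Lemma \ref{lem:level}. If $n\geq3$, the choice $k=t^{\frac{n-2}{n-1}}$ gives \eqref{weak}. If $n=2$, put $T=m(V)t^2$ and $k=2A\log_2(1+T)$. The right-hand side is then at most
\[
t^{-2}\Big(2A\log_2(1+T)+\frac{3T}{1+T}\Big)\leq Ct^{-2}\log(1+T).
\]

\medskip\noindent
{\bf Step 2:} Proof of (ii). By \eqref{vol}, $m(V)\leq\Lambda|V|\leq Ch^{n/2}$. For $n=2$, we obtain \eqref{weak2} from \eqref{weak} and the inequality $\log(1+Cht^2)\leq Ch+2\log\max\{t,1\}$.

Next, let $\tau=h^{-\frac{n-1}2}$. In every dimension, \eqref{weak} gives
\[
|\{\xi>\tau s\}|\leq Ch^{n/2}s^{-\frac n{n-1}}(1+\log s)\quad\text{for }s\geq1.
\]
Since $p<\frac n{n-1}$, it follows that
\[
\int_V\xi^p\,dx\leq\tau^p|V|+p\tau^p\int_1^\infty s^{p-1}|\{\xi>\tau s\}|\,ds\leq C\tau^ph^{n/2}.
\]
This is \eqref{Lp}.
\end{proof}

\section{Uniform estimates for linearized Monge--Amp\`ere equations}\label{sec:max}

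In this section, we bound solutions of \eqref{eq} with zero boundary values. For the term $\mu$, we use Proposition \ref{prop:key} to compare sections of height $2s$ with sections of height $s$.

\begin{lem}\label{lem:meas}
Let $\mu\in L^n(\Omega)$ satisfy \eqref{growth} for all $z\in\Omega$ and $s>0$. Then
\[
G_{S(x,h)}|\mu|\leq C(n,\lambda,\e)M_0h^\e\quad\text{for all }x\in\Omega\text{ and }h>0.
\]
\end{lem}

\begin{proof}
We may assume that $\mu\geq0$ and $M_0=1$. Let $\gamma:=\min\{\e/2,1/4\}$ and
\[
\Theta(s):=\sup_{x\in\Omega}\|G_{S(x,s)}\mu\|_{L^\infty}.
\]
By \eqref{abp}, $\Theta(s)\leq C\|\mu\|_{L^n(\Omega)}s^{1/2}$. Hence $\Theta$ is finite and $s^{-\gamma}\Theta(s)\to0$ as $s\to0$. It suffices to find $K=K(n,\lambda,\e)$ such that
\begin{equation}\label{rec2}
\Theta(2s)\leq2^\gamma\Theta(s)+Ks^\e\quad\text{for all }s>0.
\end{equation}
Indeed, dividing by $(2s)^\gamma$ and summing over $s=2^{-j}h$, $j\geq1$, then gives $\Theta(h)\leq Ch^\e$.

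Let $S=S(x,2s)$ and $v=G_S\mu$. By \eqref{Ld} and the maximum principle, $G_S(\det D^2u)\leq(2s-d_x)/n\leq s$. So \eqref{rep} gives
\[
\int_Sv\,dm=\int_S\mu\,G_S(\det D^2u)\,dx\leq s\,\mu(S)\leq C(n,\e)s^{\frac n2+\e}.
\]
By Chebyshev's inequality, we can fix $K(n,\lambda,\e)$ so that $W:=\{v>Ks^\e\}\Subset S$ satisfies
\[
nA\,m(W)^{2/n}\leq(1-2^{-\gamma})s.
\]
Suppose that $a:=\max v-Ks^\e$ is positive, and let $z\in W$ be a maximum point of $v$. In $W':=W\cap S(z,s)$, consider
\[
w:=v-Ks^\e-\frac as\,d_z-G_{S(z,s)}\mu.
\]
At each point of $\p W'$, either $v=Ks^\e$ or $d_z=s$. In both cases $w\leq0$. The two terms $\mu$ cancel in $Lw$, leaving $Lw=-(na/s)\det D^2u$. Proposition \ref{prop:key} now gives
\[
a-\Theta(s)\leq w(z)\leq\frac{na}s\,A\,m(W)^{2/n}\leq(1-2^{-\gamma})a.
\]
Thus $a\leq2^\gamma\Theta(s)$, which also holds when $a\leq0$. This proves \eqref{rec2}.
\end{proof}

\begin{prop}\label{prop:max}
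Assume \eqref{MA} and \eqref{H}. Let $V\subset S(x_0,h)$ be proper, where $x_0\in\Omega$. Let $\F\in W^{1,n}(\Omega;\R^n)$, $\mu\in L^n(\Omega)$ and $\psi_V:=G_V(\diver\F+\mu)$.
\begin{enumerate}
\item[(i)] If $n\geq3$ and $\mu=0$, then $|\psi_V|\leq C(n,\lambda)\|(D^2u)^{1/2}\F\|_{L^{n,1}(V)}$.
\item[(ii)] If $q>n$ and \eqref{growth} holds for all $z\in\Omega$ and $s>0$, then
\[
|\psi_V|\leq C(n,\lambda,\Lambda,q)\|(D^2u)^{1/2}\F\|_{L^q(V)}h^{\frac{q-n}{2q}}+C(n,\lambda,\e)M_0h^\e.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix $y\in V$ and let $\xi$ be as in Theorem \ref{thm:green}. We may integrate by parts in \eqref{rep}, since $g_V(\cdot,y)\in W^{1,p}_0(V)$ for some $p>1$ and $\F\in L^r$ for all $r<\infty$. Also, $|G_V\mu|\leq G_{S(x_0,h)}|\mu|$ by the maximum principle. Hence
\[
|\psi_V(y)|\leq\int_V\xi\,|(D^2u)^{1/2}\F|\,dx+\big(G_{S(x_0,h)}|\mu|\big)(y).
\]
Part (i) follows from \eqref{weak} and the inequality $\|f_1f_2\|_{L^1}\leq C(n)\|f_1\|_{L^{n/(n-1),\infty}}\|f_2\|_{L^{n,1}}$ of O'Neil \cite{ONeil}. Part (ii) follows from H\"older's inequality, \eqref{Lp} with $p=\frac q{q-1}$, and Lemma \ref{lem:meas}.
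\end{proof}

\section{Interior Harnack inequality}\label{sec:har}

We recall two classical facts. The first is the Caffarelli--Guti\'errez Harnack inequality \cite[Theorem 5]{CG}. The second is the inclusion property of sections, a form of Caffarelli's strict convexity theorem; see \cite[Chapter 5]{Gut} and \cite[Chapter 5]{Le24}.

\begin{thm}\label{thm:CG}
Let $u\in C^2(\Omega)$ be convex and satisfy \eqref{MA}. Write $S_t=S(x_0,t)$ and assume $S_{2h}\Subset\Omega$. There are $C>1$ and $\eta\in(0,1)$, depending only on $n,\lambda,\Lambda$, such that:
\begin{enumerate}
\item[(a)] if $w\in W^{2,n}_\loc(S_h)$ is nonnegative and $Lw=0$, then $\sup_{S_{h/2}}w\leq C\inf_{S_{h/2}}w$;
\item[(b)] $S(z,\eta h)\Subset S_{2h}$ for all $z\in S_h$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:har}]
Condition \eqref{H} holds on the domain $S_h$, whose sections are the sets $S(z,s)\cap S_h$. In case (ii), these satisfy \eqref{growth} for all $z\in S_h$ and $s>0$, with $M_0$ replaced by $\eta^{-\frac{n-2}2-\e}M_0$. For $s\leq\eta h$ this follows from (b), and for $s>\eta h$ it follows from $|\mu|(S_h)\leq M_0h^{\frac{n-2}2+\e}$.

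Thus, in both cases, Proposition \ref{prop:max} shows that $\psi:=G_{S_h}(\diver\F+\mu)$ satisfies $|\psi|\leq C(n,\lambda)N$. We have $L(v+\psi)=0$ in $S_h$ and $v+\psi\geq0$ on $\p S_h$, so $v+\psi\geq0$ in $S_h$. Applying (a) to $v+\psi$ finishes the proof.
\end{proof}

\section{Global H\"older estimates}\label{sec:hol}

In this section, we prove Theorem \ref{thm:hol}. Affine functions serve as barriers for $v$, and the volume bound \eqref{vol} takes the place of boundary localization.

\begin{proof}[Proof of Theorem \ref{thm:hol}]
By homogeneity, we may assume that the sum in parentheses in \eqref{holder} is at most $1$. Set $\sigma:=\min\{\alpha,\e,\frac{q-n}{2q}\}$. For $b\in\p\Omega$, let $e_b$ be the inner unit normal and $\ell_b(x):=(x-b)\cdot e_b$. The enclosing ball at $b$ gives
\begin{equation}\label{uc}
|x-b|^2\leq2R\,\ell_b(x)\quad\text{for }x\in\overline\Omega.
\end{equation}
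Since $\p\Omega\in C^2$, there is $r>0$ such that $B_r(b+re_b)\subset\Omega$ for all $b\in\p\Omega$.

\medskip\noindent
{\bf Step 1:} Bounds for $u$. We show that
\begin{equation}\label{lip}
|Du|\leq C\quad\text{and}\quad d_b\leq C\ell_b\quad\text{in }\overline\Omega,\quad\text{for all }b\in\p\Omega.
\end{equation}
Extend $u|_{\p\Omega}$ to a function in $C^2(\overline\Omega)$ with controlled norm, and let $P$ be the first-order Taylor polynomial of the extension at $b$. Choose a controlled $K$ with $(2K)^n\geq\Lambda$ and $|u-P|\leq K|x-b|^2$ on $\p\Omega$. By \eqref{uc},
\[
P+K\big(|x-b|^2-4R\ell_b\big)\leq u\leq P+2KR\ell_b\quad\text{on }\p\Omega.
\]
The first inequality extends to $\Omega$ by the comparison principle for $\det D^2$, and the second by convexity. Both are equalities at $b$. Hence $Du(b)=DP+te_b$ with $-4KR\leq t\leq2KR$, and $d_b=u-P-t\ell_b\leq6KR\ell_b$. Also $|Du|\leq C$ on $\p\Omega$, and so in $\Omega$ by convexity. This proves \eqref{lip}. In particular,
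\begin{equation}\label{ball}
d_x(z)\leq C|x-z|\quad\text{for }x,z\in\Omega.
\end{equation}

\medskip\noindent
{\bf Step 2:} Boundary estimate for $v$. We show that $|v|\leq C$ and
\begin{equation}\label{bdry}
|v-\phi(b)|\leq C\delta^{\sigma/2}+C\ell_b/\delta\quad\text{in }\Omega,\quad\text{for all }b\in\p\Omega\text{ and }0<\delta\leq1.
\end{equation}
By \eqref{ball}, an open convex set $V\subset\Omega$ lies in a section of height $C\diam V$ centered in $V$. So Proposition \ref{prop:max} gives
\[
|\psi_V|\leq C(\diam V)^\sigma,\qquad L(v+\psi_V)=0\ \text{ in }V,\qquad\psi_V=0\ \text{ on }\p V.
\]
With $V=\Omega$, the maximum principle yields $|v|\leq C$. This implies \eqref{bdry} wherever $\ell_b\geq\delta$.

Now take $V=\Omega\cap\{\ell_b<\delta\}$, which lies in $B_{\sqrt{2R\delta}}(b)$ by \eqref{uc}. The inequality in \eqref{bdry} holds on $\p V$, because $\ell_b=\delta$ on $\p V\cap\Omega$ and $v=\phi\in C^\alpha$ on the rest. Since $L\ell_b=0$, the maximum principle gives the same inequality for $v+\psi_V$ in $V$. As $|\psi_V|\leq C\delta^{\sigma/2}$, we obtain \eqref{bdry}.

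\medskip\noindent
{\bf Step 3:} Sections near the boundary. Let $x\in\Omega$ and $0<s\leq1$, and suppose that $S(x,2s)$ is not compactly contained in $\Omega$. Let $b$ minimize $d_x$ on $\p\Omega$. We claim that
\begin{equation}\label{thin}
\ell_b\leq Cs^{1/2}\quad\text{in }S(x,s).
\end{equation}
Since $\ell_b\leq2R$, we may assume $s\leq r$. We have $d_x(b)\leq2s$, and $Dd_x(b)$ is a multiple of $e_b$. So \eqref{lip} gives
\[
d_x(z)=d_x(b)+Dd_x(b)\cdot(z-b)+d_b(z)\leq2s+C\ell_b(z)\quad\text{for }z\in\Omega.
\]
Therefore a section $S(x,C's)$, with $C'\geq1$, contains the $(n-1)$-dimensional disc $B_r(b+re_b)\cap\{\ell_b=s\}$, whose radius is at least $\sqrt{rs}$. For $z\in S(x,s)$, it also contains the cone over this disc with vertex $z$. By \eqref{vol},
\[
(rs)^{\frac{n-1}2}\,|\ell_b(z)-s|\leq Cs^{n/2},
\]
and \eqref{thin} follows. Taking $\delta=s^{1/4}$ in \eqref{bdry}, we conclude that
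\begin{equation}\label{oscb}
\osc_{S(x,s)}v\leq Cs^{\sigma/8}.
\end{equation}

\medskip\noindent
{\bf Step 4:} Iteration. Fix $x\in\Omega$, and let $\omega(s):=\osc_{S(x,s)}v$. If $s\leq1$ and $S(x,2s)\Subset\Omega$, then Theorem \ref{thm:har}, applied to $v-\inf_{S(x,s)}v$, gives
\[
\omega(s/2)\leq\theta\,\omega(s)+Cs^\sigma,\qquad\theta=\theta(n,\lambda,\Lambda)\in(0,1).
\]
For all other $s\leq1$, we have \eqref{oscb}. Choose $\beta\in(0,\sigma/8)$ with $2^{-\beta}\geq\theta$. In either case,
\[
\frac{\omega(s/2)}{(s/2)^\beta}\leq\frac{\omega(s)}{s^\beta}+Cs^{\frac\sigma8-\beta}\quad\text{for }0<s\leq1.
\]
We sum over $s=2^{-j}$, $j\geq0$. Since $\omega$ is nondecreasing and bounded by $C$, we get $\omega(s)\leq Cs^\beta$ for all $s>0$. By \eqref{ball}, $|v(x)-v(z)|\leq C|x-z|^\beta$ for all $x,z\in\Omega$. Together with $|v|\leq C$, this proves \eqref{holder}.
\end{proof}

\end{document}
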